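\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\p}{\partial}
\newcommand{\oX}{{\overline X}}
\newcommand{\oY}{{\overline Y}}
\newcommand{\Hm}{{\mathcal H}^{m-1}}
\newcommand{\dist}{\mathop{\rm dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Multi- to one-dimensional transportation\\ without nestedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal transportation of a density on $\R^m$ to a density on an interval. Chiappori, McCann and Pass showed that the dual potential $v$ on the interval is regular when the problem is nested, a condition which ties the surplus to the densities. We remove this hypothesis. We characterize the surpluses for which $v$ is always differentiable, and find the optimal regularity of $v$ under a convexity condition of Loeper type.

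More precisely, let $s\in C^2$ be twisted and non-degenerate on $\oX\times\oY\subset\R^m\times\R$, and let the densities $f,g$ be bounded away from zero and infinity. If they are continuous, $v$ is locally $C^{1,1}$ off a closed null set. A maximum principle (L) for $s$ is necessary and sufficient to have $v\in C^1$ for all $(f,g)$. Under a stronger condition (C), which holds for the quadratic cost between any convex body and any embedded $C^2$ arc, $v\in C^{1,1/m}(\oY)\cap C^{1,1}_{loc}(Y)$. If in addition $s\in C^3$ and $f,g\in C^{0,\alpha}$ with $0<\alpha\le1$, then $v\in C^{2,\alpha}_{loc}(Y)$. The exponent $1/m$ is sharp, $v\in C^3$ can fail for smooth data, and (C) cannot be replaced by (L).
\end{abstract}

\section{Introduction}

The Monge--Kantorovich problem asks for a coupling of two probability measures $\mu$ and $\nu$ which maximizes the expected value of a surplus $s(x,y)$. Its solution is encoded by two dual potentials $u(x)$ and $v(y)$. When $x$ and $y$ have the same dimension, the smoothness of these potentials is governed by the convexity conditions of Caffarelli \cite{Caf} and of Ma, Trudinger and Wang \cite{MTW}. Loeper \cite{Loe} showed the latter to be necessary. Without such conditions, De Philippis and Figalli \cite{DF} proved smoothness outside a closed null set.

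The picture changes when $x\in\R^m$ and $y\in\R^n$ with $m>n$. By work of Pass \cite{Pass}, the optimal map cannot be continuous for all smooth data unless the dimensions are effectively equal. For $n=1$, Chiappori, McCann and Pass \cite{CMP} called the triple $(s,\mu,\nu)$ \emph{nested} if the sublevel sets of $s_y(\cdot,y)$ with $\mu$-mass $\nu[(-\infty,y)]$ increase with $y$. They solved nested problems one level set at a time, and proved regularity of $v$ where these level sets cross the boundary transversally. They also noticed that $v$ can be smooth in non-nested examples where the map is discontinuous. McCann and Pass \cite{MP} then showed that $v$ always solves a nonlocal equation of Monge--Amp\`ere type. For $n=1$ they proved regularity when this equation reduces to a local one, and they left the second-order smoothness and ellipticity of $v$ open in general. To our knowledge these remain the strongest results on the question.

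Here we treat $n=1$ without assuming nestedness or locality. Thus the optimal map may jump, and its level sets may be cut off by competition from distant values of $y$. The main point is that, under condition (C) below, such competition cannot shrink a level set to nothing: the areas of the level sets obey a Harnack inequality. This leads to $C^{2,1}$ regularity of $v$, with no transversality or boundary smoothness assumed, and one cannot go on to $C^3$. For surpluses obtained by restricting a function on $\R^m\times\R^m$ to a curve, the hypothesis is necessary in the following sense: $v\in C^1$ on all curves, $v\in C^{2,1}_{loc}$ on all curves, and Loeper's property are equivalent. For the quadratic cost, each holds if and only if the source is convex.

These results do not contain those of \cite{CMP}, which give derivatives of all orders in the nested case and need neither twist nor convexity. We do not treat $n>1$, and for a single given surplus we do not determine the exact condition for $C^{1,1}$ regularity, which lies between (L) and (C).

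The paper is arranged as follows. Section \ref{S:setting} fixes notation. Section \ref{S:sets} relates $v''$ to the level sets of the map and proves partial regularity. Section \ref{S:criteria} introduces (L) and (C) and characterizes differentiability. Section \ref{S:examples} gives examples which limit what can be true. The main result, Theorem \ref{T:main}, is proved in Section \ref{S:main}, and Section \ref{S:maps} draws the consequences for the optimal map.

\section{Setting and background results}\label{S:setting}

Fix $m\ge2$, a bounded open set $X\subset\R^m$ with Lebesgue negligible boundary, and a bounded interval $Y=(\underline y,\bar y)$. Let $d\mu=f\,dx$ and $d\nu=g\,dy$ be probability measures on $X$ and $Y$, where $\log f$ and $\log g$ are bounded Borel functions on $\oX$ and $Y$. The surplus $s$ is $C^2$ near $\oX\times\oY$. We assume it is \emph{twisted}, meaning $D_xs(x,\cdot)$ is injective on $\oY$ for each $x\in\oX$, and \emph{non-degenerate}, meaning $D_xs_y\ne0$ on $\oX\times\oY$. By compactness there are $\lambda>0$ and an open set $N\supset\oX$ such that
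\begin{equation}\label{twist}
\lambda|y-y'|\le|D_xs(x,y)-D_xs(x,y')|\le\lambda^{-1}|y-y'|\qquad(x\in N,\ y,y'\in\oY).
\end{equation}
These hypotheses are in force throughout. We write $|\cdot|$ for volume, \emph{area} for $\Hm$, and $c,C$ for positive constants which may change from line to line.

Kantorovich duality \cite[Theorem 5.10]{Vil} provides Lipschitz functions
$$
u(x)=\max_{y\in\oY}\,[s(x,y)-v(y)],\qquad v(y)=\max_{x\in\oX}\,[s(x,y)-u(x)]
$$
such that a coupling of $\mu$ and $\nu$ is optimal if and only if it is concentrated on the zero set of
$$
\Delta(x,y):=u(x)+v(y)-s(x,y)\ge0 .
$$
If $u$ is differentiable at $x\in X$, the twist condition shows that $\Delta(x,\cdot)$ has a single zero $F(x)$. The map $F$ pushes $\mu$ to $\nu$ and induces the unique optimal coupling. Since $v'(F(x))=s_y(x,F(x))$ a.e., $v$ is unique up to a constant. Following \cite{CMP}, we call $v$ the \emph{husband's payoff} and the non-empty compact set
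$$
K(y):=\{x\in\oX\mid\Delta(x,y)=0\}
$$
the \emph{iso-husband set} of $y$. Note that $x\in K(y)$ if and only if $y$ minimizes $\Delta(x,\cdot)$.

Adding the same multiple of $y^2$ to $s$ and $v$ affects none of our hypotheses or conclusions. Except in the examples we therefore assume
\begin{equation}\label{normal}
1\le s_{yy}\le L\qquad\mbox{on }\oX\times\oY .
\end{equation}
Then $v-y^2/2$ is convex. We write $v''$ for the pointwise second derivative, which exists a.e. For $k\in\R$ let $\xi(k)$ be the minimizer of $v(y)-ky$ over $\oY$. The function $\xi$ is non-decreasing and $1$-Lipschitz. It maps the bounded interval $J:=(v'(\underline y+),v'(\bar y-))$ onto $Y$, and is constant on either side of $J$. If $y\in Y$ and $x\in K(y)$, then $s_y(x,y)$ lies in the subdifferential $\p v(y)$. For $k\in J$ set
$$
K_k:=\{x\in K(\xi(k))\mid s_y(x,\xi(k))=k\},\qquad A(k):=\Hm(K_k),
$$
and put $A=0$ outside $J$. Thus $K_{v'(y)}=K(y)$ when $v$ is differentiable at $y$. The set $K_k$ lies in the $C^1$ hypersurface $H_k:=\{x\in N\mid s_y(x,\xi(k))=k\}$. Locally $H_k$ is a graph which depends continuously on $k$ in the $C^1$ topology. In particular $A$ is bounded.

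\begin{lemma}[Balls give slack]\label{L:slack}
If $B(x,r)\subset X$ and $\Delta(\cdot,y)-\Delta(\cdot,y_0)\ge-h$ on $B(x,r)$, then $\Delta(x,y)-\Delta(x,y_0)\ge\lambda r|y-y_0|-h$.
\end{lemma}

\begin{proof}
The function $\Delta(\cdot,y)-\Delta(\cdot,y_0)$ is $C^2$, and its gradient has length at least $\lambda|y-y_0|$. Follow its path of steepest descent from $x$ for length $r$.
\end{proof}

\section{Iso-husband sets in the absence of nestedness}\label{S:sets}

Put $\psi(x,y):=f(x)/|D_xs_y(x,y)|$ and
$$
G(y,Q):=\int_{K(y)}(Q-s_{yy}(x,y))_+\,\psi(x,y)\,d\Hm(x).
$$
Equation \eqref{eq} below is the nonlocal equation of McCann and Pass \cite{MP}. We derive it in the slope variable $k$, where it also detects any singular part of the second derivative of $v$.

\begin{lemma}[Mass balance]\label{L:balance}
For every Borel set $E\subset\oX$,
\begin{equation}\label{disint}
\mu(E)=\int_J\int_{K_k\cap E}\big(1-s_{yy}(x,\xi(k))\,\xi'(k)\big)\,\psi(x,\xi(k))\,d\Hm(x)\,dk,
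\end{equation}
and the integrand is non-negative. Moreover, there is $C_0$ such that
\begin{eqnarray}
C_0^{-1}A(k)\le\xi'(k)\le C_0A(k)&&\mbox{for a.e. }k\in\R,\label{comparable}\\
G(y,v''(y))=g(y)&&\mbox{for a.e. }y\in Y.\label{eq}
\end{eqnarray}
\end{lemma}

\begin{proof}
Let $T(x,k)=k-s_y(x,\xi(k))$. For Borel $\chi\ge0$ on $\oX\times J$,
$$
\int_{\oX}\sum_{k:\,T(x,k)=0}\chi(x,k)\,dx=\int_J\int_{H_k\cap\oX}\chi\,\frac{|\p_kT|}{|D_xT|}\,d\Hm\,dk .
$$
Indeed, after a rotation $\{T=0\}$ is locally a graph $x_1=\zeta(x',k)$, and the identity is the one-dimensional area formula for the Lipschitz functions $\zeta(x',\cdot)$, integrated in $x'$.

If $x\in K_k$ and $\xi'(k)$ exists, then $\p_kT(x,k)\ge0$. Otherwise $v'(y)<s_y(x,y)$ for a.e.\ $y$ slightly larger than $\xi(k)$, and $\Delta(x,\cdot)$ would become negative. Also, a.e.\ $x$ belongs to exactly one $K_k$, namely that with $k=s_y(x,F(x))$. So $\chi=f1_{K_k\cap E}$ gives \eqref{disint}.

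Next take $\chi=f1_{K_k}(x)1_{(k_1,k_2)}(k)$. Since $\nu$ has no atoms, the left side equals $\nu[(\xi(k_1),\xi(k_2))]$. Hence for a.e.\ $k\in J$,
$$
\xi'(k)\Big(g(\xi(k))+\int_{K_k}s_{yy}\psi\,d\Hm\Big)=\int_{K_k}\psi\,d\Hm ,
$$
which implies \eqref{comparable}. The map $\xi$ sends null sets, and the set $\{\xi'=0\}$, to null sets. Thus a.e.\ $y$ has the form $\xi(k)$, where this identity holds and $v''(y)=1/\xi'(k)$. This gives \eqref{eq}.
\end{proof}

Suppose $v$ is differentiable at $y_0\in Y$, and let $Q_-\le Q_+$ be the essential lower and upper limits of $v''$ at $y_0$. Call $x_0\in K(y_0)\cap X$ \emph{stable} if $y_0$ is the only zero of $\Delta(x_0,\cdot)$ and $s_{yy}(x_0,y_0)<Q_-$.

\begin{lemma}[Limits of iso-husband sets]\label{L:limits}
(a) $A$ is upper semicontinuous on $J$.

(b) If $f\in C(\oX)$, $g\in C(Y)$ and $Q_-<\infty$, then $G(y_0,Q_-)\ge g(y_0)$.

(c) Each stable point has a neighbourhood $U\subset X$ such that $K_k\cap U=H_k\cap U$ for all $k$ near $v'(y_0)$.
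\end{lemma}

\begin{proof}
If $k_j\to k$ in $J$, then points $x_j\in K_{k_j}$ can accumulate only in $K_k$. Write the hypersurfaces locally as graphs and apply Fatou's lemma. This gives $\limsup\int_{K_{k_j}}\varphi_j\,d\Hm\le\int_{K_k}\varphi\,d\Hm$ whenever continuous functions $\varphi_j\ge0$ converge uniformly to $\varphi$. Part (a) follows. So does (b), on choosing $y_j\to y_0$ at which \eqref{eq} holds and $v''(y_j)\to Q_-$.

For (c), there is an interval $W$ about $y_0$ on which $\Delta(x,\cdot)$ is convex for all $x$ near $x_0$. By compactness, the zeros of $\Delta(x,\cdot)$ lie in $W$ for all $x$ close enough to $x_0$. If such an $x$ lies in $H_k$ and $\xi(k)\in W$, then $\xi(k)$ is a critical point of this convex function, hence a zero.
\end{proof}

The following is an analogue of the theorem of De Philippis and Figalli \cite{DF}. It needs no structural hypothesis beyond those of Section \ref{S:setting}.

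\begin{theorem}[Partial regularity]\label{T:partial}
If $f\in C(\oX)$ and $g\in C(Y)$, then $v$ is locally $C^{1,1}$ on an open subset of $Y$ of full measure.
\end{theorem}

\begin{proof}
Let $E$ consist of $\p X$ and the points at which $\Delta(x,\cdot)$ has several zeros. This set is null. By \eqref{disint} and \eqref{eq}, for a.e.\ $y_0$ we have $G(y_0,v''(y_0))=g(y_0)>0$, and $E$ contributes nothing to this integral. So some $x_0\in K(y_0)\setminus E$ satisfies $s_{yy}(x_0,y_0)<v''(y_0)$. Since $G(y_0,\cdot)$ is strictly increasing where it is positive, Lemma \ref{L:limits}(b) gives $Q_-\ge v''(y_0)$. Hence $x_0$ is stable. By Lemma \ref{L:limits}(c), $A\ge c$ near $v'(y_0)$. By \eqref{comparable}, $v'$ is Lipschitz near $y_0$.
\end{proof}

\section{Criteria for regularity}\label{S:criteria}

We use two conditions on $(s,X,Y)$. Unlike nestedness, they do not involve the densities.

\begin{definition}[Maximum principle; convex charts]
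Condition {\rm(L)} holds if for all $x_0,x_1\in\oX$, all $y_0\in Y$ and all $k$ between $s_y(x_0,y_0)$ and $s_y(x_1,y_0)$, there is $x\in\oX$ with $s_y(x,y_0)=k$ and
$$
s(x,y)-s(x,y_0)\le\max_{i=0,1}\,[s(x_i,y)-s(x_i,y_0)]\qquad\mbox{for all }y\in\oY .
$$
Condition {\rm(C)} holds if, for some $\Lambda$, each $y_0\in Y$ admits a $\Lambda$-biLipschitz map $\Phi_{y_0}$ of $X$ onto an open convex subset of $\R^m$, whose first component is $s_y(\cdot,y_0)$, and which turns every function $s(\cdot,y)-s(\cdot,y_0)$, $y\in\oY$, into one with convex sublevel sets.
\end{definition}

Both are forms of Loeper's maximum principle \cite{Loe}. Condition (C) adapts the version used by Kitagawa, M\'erigot and Thibert \cite{KMT} for finite targets. The charts extend to $\oX$, and segments in a chart show that (C) implies (L). The model case of (C) is $s(x,y)=x\cdot\gamma(y)$, with $X$ convex and $\gamma:\oY\to\R^m$ a $C^2$ embedding. Here the charts are linear, and the problem is equivalent to transport onto the curve for the quadratic cost.

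\begin{theorem}[Criterion for differentiability]\label{T:C1}
If {\rm(L)} holds, then $v\in C^1(Y)$. Conversely, if $v\in C^1(Y)$ whenever $g$ is constant and $f$ is smooth and positive on $\oX$, then {\rm(L)} holds.
\end{theorem}

The converse follows Loeper's method of approximating two point masses. For the direct statement, we show that a corner of $v$ at $y_0$ would attract an open set. The maximum principle is applied at a point slightly to the left of $y_0$ in order to obtain a strict inequality.

\medskip
\begin{proof}
Assume (L), and suppose $k_-:=v'(y_0-)<k_+:=v'(y_0+)$. Let $\kappa=k_+-k_-$ and $k_0=(k_++k_-)/2$. Fix $0<\eta<\min\{\kappa/(4L),\dist(y_0,\p Y)\}$, and call $y\in\oY$ \emph{far} if $|y-y_0|\ge\eta$. Set
$$
w=v-v(y_0),\qquad w_x=s(x,\cdot)-s(x,y_0),\qquad\phi(x)=\min_{y\ {\rm far}}\,[w(y)-w_x(y)] .
$$
If $|s_y(x,y_0)-k_0|<\kappa/4$, then $\Delta(x,\cdot)$ decreases strictly on $[y_0-\eta,y_0]$ and increases strictly on $[y_0,y_0+\eta]$. If also $\phi(x)>0$, then $y_0$ is its only zero. These two inequalities are open conditions, so if some $x\in\oX$ satisfies both, $\nu$ has an atom at $y_0$. It suffices to find such an $x$.

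The function $\phi$ is locally semiconcave on $N$, and $|D\phi|\ge\lambda\eta$ a.e.\ by \eqref{twist}. Take a non-negative $\chi\in C_c^\infty(N)$ equal to $1$ on $X$, and let $\phi_\epsilon$ be the truncation of $\phi$ to $[-\epsilon,\epsilon]$. Since ${\rm div}(\chi D\phi)$ is a finite measure,
\begin{equation}\label{thin}
(\lambda\eta)^2\,\big|X\cap\{|\phi|<\epsilon\}\big|\le\int\chi D\phi\cdot D\phi_\epsilon\,dx=-\int\phi_\epsilon\,{\rm div}(\chi D\phi)\le C\epsilon .
\end{equation}
The set $E_\delta=F^{-1}((y_0,y_0+\delta))$ has volume at least $c\delta$. As $\delta\to0$ we have, uniformly for $x\in E_\delta$,
$$
s_y(x,y_0)=k_++o(1),\qquad\phi(x)\ge-\Delta(x,y_0)=-o(\delta).
$$
Let $\epsilon$ be a small fixed multiple of $\delta$. For small $\delta$, \eqref{thin} yields $x_+\in E_\delta$ with $\phi(x_+)\ge\epsilon$. A limit of points of $K(y)$ as $y\uparrow y_0$ gives $x_-\in K(y_0)$ with $s_y(x_-,y_0)=k_-$. Thus $\max\{w_{x_+}+\epsilon,w_{x_-}\}\le w$ at far points.

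The function $w_{x_+}+\epsilon-w_{x_-}$ equals $\epsilon$ at $y_0$, and has derivative $\kappa+o(1)$ on $(y_0-2\epsilon/\kappa,y_0)$. So it vanishes at some $y_1$ in this interval. Apply (L) at $y_1$ to the points $x_\pm$ and the slope $k_0$. We obtain $x\in\oX$ with $s_y(x,y_1)=k_0$ and
$$
w_x-w_x(y_1)\le\max\{w_{x_+}+\epsilon,\,w_{x_-}\}-w_{x_-}(y_1).
$$
Consequently
$$
\phi(x)\ge w_{x_-}(y_1)-w_x(y_1)=\int_{y_1}^{y_0}[s_y(x,y)-s_y(x_-,y)]\,dy>0,
$$
because the integrand is $\kappa/2+o(1)$. Also $s_y(x,y_0)=k_0+o(1)$. This is the required point. So the convex function $v$ is differentiable, hence $C^1$.

For the converse, fix $x_0,x_1,y_0$ and $k$. We may assume $k$ lies strictly between the two slopes. Now let $w=\max_i[s(x_i,\cdot)-s(x_i,y_0)]$, and let $P(y)\in\{x_0,x_1\}$ be a measurable choice of maximizer. Take $\nu$ uniform and $\mu=P_\#\nu$. The coupling $(P\times id)_\#\nu$ is optimal, with potential $w$. Approximate $\mu$ weakly by measures with smooth positive densities, and normalize their potentials by $v_j(y_0)=0$. Along a subsequence the potentials converge uniformly and the optimal couplings converge weakly. The limit coupling lies in the contact set of the limit potentials, so these potentials are optimal for $(\mu,\nu)$. Therefore $\lim v_j$ has derivative $s_y(P(y),y)=w'(y)$ a.e., and equals $w$.

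Since $y_0$ is the only minimizer of $w(y)-ky$, the minimizers $y_j$ of $v_j(y)-ky$ tend to $y_0$. By hypothesis $v_j'(y_j)=k$. Any point $z_j$ in the iso-husband set of $y_j$ then satisfies $s_y(z_j,y_j)=k$ and $s(z_j,\cdot)-s(z_j,y_j)\le v_j-v_j(y_j)$. An accumulation point of the $z_j$ verifies (L).
\end{proof}

\section{Examples}\label{S:examples}

The first two examples satisfy (C) and show that the main theorem below is sharp. The third shows that (L) cannot take the place of (C). All use the surplus $s(x,y)=x\cdot\gamma(y)$, without the normalization \eqref{normal}. The first is a variant of one in \cite{CMP}.

\begin{example}[From cone to segment]\label{E:cone}\rm
Take $s=x_1y$ and uniform measures on $X=\{|(x_2,\ldots,x_m)|<x_1<1\}$ and $Y=(0,1)$. Then $F(x)=x_1^m$ and $v'(y)=y^{1/m}$.
\end{example}

\begin{example}[From disc to rounded corner]\label{E:disc}\rm
Let $\beta$ be smooth, even and convex, with $\beta(y)=|y|$ for $|y|\ge1$. Take $\gamma(y)=(\beta(y),y)$, and uniform measures on the unit disc $X\subset\R^2$ and on $Y=(-R,R)$. We claim that $v\notin C^3(Y)$ for large $R$.

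Optimality gives $(x-x')\cdot(\gamma(F(x))-\gamma(F(x')))\ge0$, and uniqueness shows that $F$ is odd in $x_2$. Comparing $x$ with its reflection, we see that $F$ maps $X^+=X\cap\{x_2>0\}$ to $(0,R)$, up to a null set. Write $p(x)=x_1+x_2$. For large $R$, the set $X^+\cap\{p<-1/2\}$ has more mass than $(0,5)$, so it contains a point $x'$ with $y'=F(x')\ge5$. If $y=F(x)\in(0,1)$, then
$$
\gamma(y')-\gamma(y)=(y'-y)(1,1)-(\beta(y)-y,0),\qquad0\le\beta(y)-y\le1 .
$$
Hence $p(x)\le p(x')+2/(y'-1)<0$. So $X^+\cap\{p>0\}$ is sent into $[1,R)$, where $s=y\,p(x)$, and it is sent monotonically in $p$ onto the top part of this interval. For $0<k<\sqrt2$, the point $y$ with $v'(y)=k$ therefore satisfies $(R-y)/(2R)=|X^+\cap\{p>k\}|/\pi$. Thus $v''(y)=\pi/(\sqrt2R\,\ell(k))$, where
$$
\ell(k)=\sqrt{1-k^2/2}+\min\{k/\sqrt2,\ \sqrt{1-k^2/2}\}
$$
is the length of $X^+\cap\{p=k\}$. The one-sided derivatives of $\ell$ at $k=1$ are $0$ and $-\sqrt2$, so $v''$ has a corner.

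Here all the data are smooth and the line $p=1$ meets $\p X$ transversally. The corner appears where a discontinuity of $F$ reaches $\p X$. Taking the product of $X$ with a cube gives the same $v$ in every dimension.
\end{example}

\begin{example}[From pinched rectangle to parabola]\label{E:pinch}\rm
Let $\gamma(y)=(y,y^2/2)$ on $Y=(-1,1)$. Obtain the connected open set $X$ by removing from $D=(-1,1)\times(0,6)$ the closed triangle with vertices $(0,0)$ and $(\pm\frac12,5)$. To verify (L), take the convex combination of $x_0$ and $x_1$ with the required slope, and slide it in the direction $(y_0,-1)$ until it reaches $\p D\subset\oX$. Sliding preserves $s_y(\cdot,y_0)$ and does not increase $s(\cdot,y)-s(\cdot,y_0)$.

Let $g=1/2$, and let $f$ be smooth, positive and even in $x_1$, with $\int x_2\,d\mu\le1$. Then $v\in C^1$ is even, and
$$
v(1)-v(0)\le\int|v'|\,d\nu=\int|x_1+F(x)x_2|\,d\mu\le2 .
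$$
So each $x\in K(0)$ has $x_1=0$ and $x_2\le4$, which forces $K(0)=\{(0,0)\}$. By Lemma \ref{L:limits}(a) and \eqref{comparable}, $v''$ is unbounded near $0$.
\end{example}

\section{Regularity of the husband's payoff}\label{S:main}

\begin{theorem}[Optimal regularity without nestedness]\label{T:main}
Assume {\rm(C)}.

(a) Then $v\in C^{1,1/m}(\oY)\cap C^{1,1}_{loc}(Y)$. More precisely,
$$
|v'(y)-v'(y')|\le C|y-y'|^{1/m},\qquad|v''(y)|\le C\dist(y,\p Y)^{1-m},
$$
where $C$ is controlled by $m$, ${\rm diam}\,X$, $|Y|$, $\|s\|_{C^2}$, $\lambda$, $\Lambda$, $\|\log f\|_\infty$ and $\|\log g\|_\infty$.

(b) If $f\in C(\oX)$ and $g\in C(Y)$, then $v\in C^2(Y)$ and \eqref{eq} holds everywhere.

(c) If $s$ is $C^3$ near $\oX\times\oY$, and $f\in C^{0,\alpha}(\oX)$ and $g\in C^{0,\alpha}_{loc}(Y)$ with $0<\alpha\le1$, then $v\in C^{2,\alpha}_{loc}(Y)$.
\end{theorem}

We assume (C) until this theorem is proved. By Theorem \ref{T:C1}, $v'$ is a homeomorphism from $Y$ to $J$ with inverse $\xi$, and $K_k=K(\xi(k))$. We call a subset of $\oX$ \emph{$y_0$-convex} if its image under $\Phi_{y_0}$ is convex. The sets
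$$
\{x\mid\Delta(x,y)-\Delta(x,y_0)\ge-h\}
$$
are $y_0$-convex. So are $K(y_0)$ and the sections $\{\Delta(\cdot,y_0)\le h\}$, being intersections of such sets. The charts change volumes, areas and radii of inscribed balls by bounded factors, and we shall not comment on this further. The use of convex sections goes back to Caffarelli \cite{Caf}.

\subsection{A Harnack inequality for iso-husband sets}

\begin{lemma}[Balls in convex sets]\label{L:convex}
Let $\Sigma\subset\R^d$ be compact and convex, and let $c$ depend only on $d$ and an upper bound for its diameter.

(a) The centres of the balls of radius $c|\Sigma|$ contained in $\Sigma$ fill a volume of at least $c|\Sigma|$.

(b) Let $d=m$ and $0<t\le\kappa$. Suppose $\Sigma\subset\{|q_1|\le2\kappa\}$ meets both $\{q_1\ge t/2\}$ and $\{q_1\le-t/2\}$. Then $\{q_1=0\}$ contains a set of area at least $c(t/\kappa)^{m-1}|\Sigma|/\kappa$ whose points are centres of balls in $\Sigma$ of radius $c(t/\kappa)|\Sigma|$.
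\end{lemma}

\begin{proof}
The inner parallel bodies of $\Sigma$ are convex, so their perimeters are bounded. By the co-area formula, $\Sigma$ contains a ball of radius $c|\Sigma|$. Contracting $\Sigma$ by the factor $1/2$ about its centre proves (a).

For (b), any hyperplane $\{q_1=h\}$ with $|h|\le2\kappa$ is carried to $\{q_1=0\}$ by a contraction about one of the two given points, with ratio at least $t/(5\kappa)$. This contraction maps $\Sigma$ into itself. Apply this to a slice of area at least $|\Sigma|/(4\kappa)$, and also to the inscribed ball. Then contract the slice $\Sigma\cap\{q_1=0\}$ by the factor $1/2$ about the centre of the resulting ball.
\end{proof}

The next lemma compares areas in a range of slopes where $v''$ is large. There, nearby values of $y$ cannot cut the iso-husband sets, and distant values remove only a thin layer.

\begin{lemma}[Comparison of areas]\label{L:harnack}
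Let $k_0\in J$ and $0<t\le\kappa\le\rho\le|J|$, with $t<\dist(k_0,\p J)$. Suppose
\begin{equation}\label{small}
\delta(\tau):=\xi(k_0+\tau)-\xi(k_0-\tau)\le\tau/(8L)\qquad\mbox{for }0<\tau\le\rho .
\end{equation}
Then, whenever $|k_1-k_0|\le\kappa$,
$$
A(k_1)\le C\big[(\kappa/t)^{m-1}A(k_0)+\delta(\kappa)/\rho\big].
$$
\end{lemma}

\begin{proof}
Write $\delta=\delta(\kappa)$ and $y_i=\xi(k_i)$. We may assume $A(k_1)>C_1\delta/\rho$, with $C_1$ large. On the interval $W=[\xi(k_0-\kappa),\xi(k_0+\kappa)]$ we have $|v'-k_0|\le\kappa$, and each $s_y(x,\cdot)$ oscillates by at most $L\delta\le\kappa/8$. So for $x$ in the $y_0$-convex slab
$$
P:=\{x\in\oX\mid|s_y(x,y_0)-k_0|\le2\kappa\},
$$
the function $\Delta(x,\cdot)$ oscillates by at most $4\kappa\delta$ on $W$.

\emph{Step 1: a large section.} The interval $J\cap[k_0-\kappa,k_0+\kappa]$ has length at least $\kappa$, so it contains $k_2$ with $|k_2-k_1|\ge\kappa/3$. Choose $x_2\in K_{k_2}$. Then $x_2\in P$, $\Delta(x_2,y_1)\le4\kappa\delta$ and $|s_y(x_2,y_1)-k_2|\le\kappa/8$. In the chart $\Phi_{y_1}$, form the cone with base $K_{k_1}$ and apex $x_2$. Its height is at least $\kappa/5$. By $y_1$-convexity, its points satisfy $\Delta(\cdot,y_1)\le4\kappa\delta$ and $|s_y(\cdot,y_1)-k_0|\le9\kappa/8$. The cone therefore lies in the $y_0$-convex set
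$$
\Sigma:=\{x\in P\mid\Delta(x,y_0)\le8\kappa\delta\},
$$
and $|\Sigma|\ge c\kappa A(k_1)$.

\emph{Step 2: removing the error.} Call $y\in\oY$ \emph{far} if $|y-y_0|\ge\rho/L$. By Lemma \ref{L:convex}(a), a set of volume $c\kappa A(k_1)$ consists of centres of balls in $\Sigma$ of radius $c\kappa A(k_1)$. For such a centre $x$ and for far $y$, Lemma \ref{L:slack} gives
$$
\Delta(x,y)-\Delta(x,y_0)\ge c\kappa A(k_1)\rho-8\kappa\delta\ge0 .
$$
Hence the $y_0$-convex set
$$
\Sigma':=\{x\in P\mid\Delta(x,y)-\Delta(x,y_0)\ge-2t\delta\mbox{ for all far }y\}
$$
has volume at least $c\kappa A(k_1)$. Choose $x_\pm\in K_{k_0\pm t}$. Since $L\delta(t)\le t/8$, we have $|s_y(x_\pm,y_0)-(k_0\pm t)|\le t/8$. Also $|v'-s_y(x_\pm,\cdot)|\le2t$ between $y_0$ and $\xi(k_0\pm t)$, so $\Delta(x_\pm,y_0)\le2t\delta$. Thus $x_\pm\in\Sigma'$.

\emph{Step 3: the central slice.} Lemma \ref{L:convex}(b) now provides a set $S\subset H_{k_0}$ of area at least $c(t/\kappa)^{m-1}A(k_1)$ whose points are centres of balls in $\Sigma'$ of radius $ctA(k_1)$. Let $x\in S$. For far $y$, Lemma \ref{L:slack} gives
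$$
\Delta(x,y)-\Delta(x,y_0)\ge ctA(k_1)\rho-2t\delta\ge0 .
$$
For $y\in Y$ with $0<y-y_0<\rho/L$, put $\tau=v'(y)-k_0>0$. Either $\tau\ge\rho$, or $y-y_0\le\delta(\tau)\le\tau/(8L)$. In both cases $v'(y)\ge k_0+L(y-y_0)\ge s_y(x,y)$. So $\Delta(x,\cdot)$ is non-decreasing on this interval. Similarly it is non-increasing on the corresponding interval to the left of $y_0$. Thus $y_0$ minimizes $\Delta(x,\cdot)$, and $S\subset K_{k_0}$.
\end{proof}

\begin{proposition}[Size of iso-husband sets]\label{P:size}
For all $k\in J$ we have $A(k)\ge c\,d(k)^{m-1}$, where $d(k):=\dist(k,\p J)$.
\end{proposition}

\begin{proof}
Let $\epsilon=1/(16LC_0)$. Fix $k_0\in J$. We may assume $A(k_0)<\epsilon$. Set
$$
\rho=\min\{|J|,\ \dist(k_0,\{A\ge\epsilon\})\},
$$
which is positive by Lemma \ref{L:limits}(a). By \eqref{comparable}, hypothesis \eqref{small} holds on any interval contained in $(k_0-\rho,k_0+\rho)$.

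If $\rho=|J|$, then $\delta(\rho)=|Y|$. Otherwise upper semicontinuity gives $k_1\in J$ with $|k_1-k_0|=\rho$ and $A(k_1)\ge\epsilon$. In that case Lemma \ref{L:harnack}, with $\kappa=\rho$ and $t=\min\{\rho,d(k_0)/2\}$, yields
$$
\epsilon\le C\big[d(k_0)^{1-m}A(k_0)+\delta(\rho)/\rho\big].
$$
So either the proposition holds at $k_0$, or $\delta(\rho)\ge c_1\rho$ for a constant $c_1\in(0,1)$. Assume the latter, and let $\theta=c_1/4$. Since $\xi$ is $1$-Lipschitz, $\delta((1-\theta)\rho)\ge c_1\rho/2$. By \eqref{comparable}, some $k_2\in J$ with $|k_2-k_0|\le(1-\theta)\rho$ has $A(k_2)\ge c$.

Now let $k\in J$ satisfy $|k-k_0|\le(1-\theta)\rho$. Apply Lemma \ref{L:harnack} about $k$, with $\theta\rho$ in place of $\rho$, with $\kappa=\theta'\theta\rho$ for a small $\theta'$, and with $t=\min\{\kappa,d(k)/2\}$. Writing $M=\sup_{|k'-k|\le\kappa}A(k')$ and using \eqref{comparable}, we find
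$$
M\le C\big[(\kappa/t)^{m-1}A(k)+2C_0\theta'M\big].
$$
Fix $\theta'$ so that the last term can be absorbed. This gives the Harnack inequality
\begin{equation}\label{harnack}
\sup_{|k'-k|\le\kappa}A(k')\le C\max\{1,\kappa/d(k)\}^{m-1}A(k).
\end{equation}
Go from $k_0$ to $k_2$ in one step if $|k_2-k_0|\le\kappa$, and otherwise in equal steps of length between $\kappa/2$ and $\kappa$. At most $1+1/(\theta\theta')$ steps are needed, and the intermediate points have $d\ge\kappa/2$. Iterating \eqref{harnack} gives $c\le A(k_2)\le Cd(k_0)^{1-m}A(k_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
By \eqref{comparable}, $\xi'\ge c\,d^{m-1}$ a.e.\ on $J$. Integration gives $\xi(k')-\xi(k)\ge c(k'-k)^m$ for $k<k'$ in $J$, which is the H\"older bound. The second bound follows since $d(k)\ge\dist(\xi(k),\p Y)$. Only the listed quantities entered the constants; note that the charts bound $A$ from above.
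\end{proof}

\subsection{Ellipticity and continuity of the second derivative}

As in \cite{CMP}, write $V(x,y)=v''(y)-s_{yy}(x,y)$. Define the \emph{depth} of $x\in K(y_0)$ by
$$
\sigma(x,y_0):=\min\Big\{\dist(x,\p X),\ \inf_{y\in\oY\setminus\{y_0\}}\frac{\Delta(x,y)}{(y-y_0)^2}\Big\}.
$$
Then $V(x,y_0)\ge2\sigma(x,y_0)$ wherever $v''$ exists. The next result is thus a form of ellipticity. It also replaces the transversality hypothesis of \cite{CMP}.

\begin{proposition}[Most points are deep]\label{P:depth}
For each compact $I\subset Y$ there is $C$ such that $\Hm\{x\in K(y_0)\mid\sigma(x,y_0)<t\}\le Ct$ for all $y_0\in I$ and $t>0$.
\end{proposition}

\begin{proof}
Constants now depend on $I$ and on the modulus of continuity of $s_{yy}$. Near $I$ the function $v''$ is bounded. By \eqref{eq} there is $c_2>0$ such that for a.e.\ $y$ some $x\in K(y)$ has $V(x,y)\ge c_2$.

\emph{Step 1.} We claim that for $0<t\le t_0$, with $t_0$ small, there are $x_\pm\in\oX$ with
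\begin{equation}\label{twosides}
\Delta(x_\pm,y_0)\le Ct^2,\qquad\pm\big(s_y(x_\pm,y_0)-v'(y_0)\big)\ge ct .
\end{equation}
The function $p(\tau)=(v'(y_0+\tau)-v'(y_0))/\tau$ is bounded, and $\tau p'(\tau)=v''(y_0+\tau)-p(\tau)$ a.e. Take $\theta>0$ so small that $(c_2/2)\log(1/\theta)$ exceeds the bound on the oscillation of $p$. Then $v''(y_0+\tau)-p(\tau)\le c_2/2$ on a subset of $(\theta t,t)$ of positive measure. Choose $\tau$ in this subset and $x_+\in K(y_0+\tau)$ with $V(x_+,y_0+\tau)\ge c_2$. For small $t_0$,
$$
s_y(x_+,y_0)-v'(y_0)=\tau p(\tau)-\int_{y_0}^{y_0+\tau}s_{yy}(x_+,y)\,dy\ge c_2\tau/4 .
$$
Also $\Delta(x_+,y_0)\le Ct^2$, since $\Delta(x_+,\cdot)$ has a double zero at $y_0+\tau$ and a bounded second derivative. The point $x_-$ is found symmetrically.

\emph{Step 2.} Work in the chart $\Phi_{y_0}$. By Proposition \ref{P:size} and Lemma \ref{L:convex}(a), $K(y_0)$ contains an $(m-1)$-dimensional ball of radius $c$ about some point $x_*$. The section $\{\Delta(\cdot,y_0)\le Ct^2\}$ contains this ball and the points \eqref{twosides}. By convexity it contains $B(x_*,ct)$. Taking $t=t_0$ gives $B(x_*,c)\subset X$. Lemma \ref{L:slack} gives $\Delta(x_*,y)\ge ct|y-y_0|-Ct^2$. Choosing $t$ to be a small multiple of $|y-y_0|$, we get $\Delta(x_*,y)\ge c(y-y_0)^2$ for all $y\in\oY$.

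\emph{Step 3.} By Step 2 and \eqref{twist}, the $y_0$-convex set $\{\Delta(\cdot,y)\ge\Delta(\cdot,y_0)\}$ contains $B(x_*,c|y-y_0|)$. It also contains $K(y_0)$. For $0<t<1$, let $K^t$ be the contraction of $K(y_0)$ about $x_*$ with ratio $1-t$ in the chart. For $x\in K^t$, the same set then contains $B(x,ct|y-y_0|)$, and likewise $B(x,ct)\subset X$. Lemma \ref{L:slack} shows that $\sigma\ge ct$ on $K^t$. Finally, $\Hm(K(y_0)\setminus K^t)\le Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Fix $y_0\in Y$. The limits $Q_\pm$ are finite by (a). Let $S$ be the set of stable points of $K(y_0)$. By Proposition \ref{P:depth}, it differs from $K(y_0)\cap\{s_{yy}<Q_-\}$ by a set of zero area. Choose $y_j\to y_0$ at which \eqref{eq} holds and $v''(y_j)\to Q_+$. By Lemma \ref{L:limits}(c) and Fatou's lemma,
$$
g(y_0)\ge\int_S(Q_+-s_{yy})\psi\,d\Hm=G(y_0,Q_-)+(Q_+-Q_-)\int_S\psi\,d\Hm .
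$$
Lemma \ref{L:limits}(b) gives $G(y_0,Q_-)\ge g(y_0)>0$, so $S$ has positive area. Hence $Q_+=Q_-$ and $G(y_0,Q_-)=g(y_0)$. Thus $v''$ has an essential limit at every point, and so agrees a.e.\ with a continuous function.
\end{proof}

\subsection{H\"older continuity of the second derivative}

The equation expresses $v''$ through $K(y)$, which itself depends on $v''$ nearby. The estimate closes because $V$ is small at those points which a nearby competitor can remove.

\medskip
\begin{proof}[Proof of Theorem \ref{T:main}(c)]
Fix compact intervals $I\subset{\rm int}\,I'$ and $I'\subset Y$. Let $\eta_0<1$ be small; in particular, the $4\eta_0$-neighbourhood of $I$ lies in $I'$. Fix $0<\delta\le\eta_0$. For a set $W$, let $W^\eta$ denote its closed $\eta$-neighbourhood, and put
$$
\omega(W)=\sup_{y\in W}|v''(y+\delta)-v''(y)| .
$$
We claim that whenever $0<\eta\le\eta_0$ and $W\subset I^{2\eta_0}$,
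\begin{equation}\label{absorb}
\omega(W)\le\tfrac14\,\omega(W^\eta)+C(\delta^\alpha+\delta/\eta),
\end{equation}
with $C$ independent of $W$, $\delta$ and $\eta$. Apply this successively with $\eta=\eta_0,\eta_0/2,\eta_0/4,\ldots$, starting from $W=I$. Since $v''$ is bounded on $I'$, we obtain
$$
\omega(I)\le C\sum_{j\ge0}4^{-j}(\delta^\alpha+2^j\delta/\eta_0)\le C'\delta^\alpha ,
$$
which proves the theorem.

To prove \eqref{absorb} we may assume $\delta/\eta$ is small, again because $v''$ is bounded. Write $\Omega=\omega(W^\eta)$, and let $\epsilon(\eta)$ be the modulus of continuity of $V$ on $\oX\times I'$ at distance $3\eta$. By (b), both $\Omega$ and $\epsilon(\eta)$ are small when $\eta_0$ is. Given $y\in W$, label the points $y$ and $y+\delta$ as $y_0,y_1$ so that $v''(y_1)\ge v''(y_0)$. With $C_1$ a large constant, call $x\in K(y_0)$ \emph{good} if $\sigma(x,y_0)\ge C_1\delta/\eta$ and, in addition,
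\begin{equation}\label{good}
\sigma(x,y_0)\ge\Omega+C_1\delta/\eta\qquad\mbox{or}\qquad V(x,y_0)\ge\epsilon(\eta).
\end{equation}
Let $S$ be the set of good points. By Propositions \ref{P:size} and \ref{P:depth},
\begin{equation}\label{bad}
\Hm(S)\ge c,\qquad\int_{K(y_0)\setminus S}V\psi\,d\Hm\le C\delta/\eta+C\epsilon(\eta)\Omega .
\end{equation}

Let $\Psi$ be the flow from time $y_0$ to time $y_1$ of $dx/dy=V\,D_xs_y/|D_xs_y|^2$. This flow preserves $s_y(x,y)-v'(y)$. The vector field is $C^1$ in $x$, so near $S$ the map $\Psi$ is injective, takes values in $X$, and satisfies $|\Psi(x)-x|+|D\Psi-{\rm Id}|\le C\delta$. We show that $x':=\Psi(x)\in K(y_1)$ for each $x\in S$.

If $|y-y_1|\ge\eta$, then \eqref{twist} and $\Delta(x,y_1)\le C\delta^2$ give
$$
\Delta(x',y)-\Delta(x',y_1)\ge\sigma(x,y_0)(y-y_0)^2-C\delta^2-C\delta|y-y_1|\ge0,
$$
because $|y-y_0|\ge|y-y_1|/2$ and $C_1$ is large. If $0<|h|\le\eta$, Taylor's formula gives
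$$
\frac{\Delta(x',y_1+h)-\Delta(x',y_1)}{h^2}=\int_0^1(1-t)\,V(x',y_1+th)\,dt .
$$
The corresponding expression for $(x,y_0)$ is at least $\sigma(x,y_0)$, and differs from this one by at most $\Omega/2+C\delta$. The integral is also at least $(V(x,y_0)-\epsilon(\eta))/2$. Either alternative in \eqref{good} therefore makes it non-negative. So $y_1$ minimizes $\Delta(x',\cdot)$, as claimed.

Since $V\ge0$ on $K(y_1)$, equation \eqref{eq}, a change of variables and \eqref{bad} now give
\begin{eqnarray*}
g(y_1)&\ge&\int_{\Psi(S)}V(\cdot,y_1)\,\psi(\cdot,y_1)\,d\Hm\\
&\ge&\int_S\big[v''(y_1)-v''(y_0)+V(\cdot,y_0)\big]\psi(\cdot,y_0)\,d\Hm-C\delta^\alpha\\
&\ge&c\,[v''(y_1)-v''(y_0)]+g(y_0)-C\big(\delta^\alpha+\delta/\eta+\epsilon(\eta)\Omega\big).
\end{eqnarray*}
As $|g(y_1)-g(y_0)|\le C\delta^\alpha$, this yields \eqref{absorb} once $C\epsilon(\eta_0)\le c/4$.
\end{proof}

\subsection{Regularity on all curves}

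Let $Z\subset\R^m$ be open and connected, and suppose $X$ is the interior of $\oX$. Let $b(x,z)$ be smooth near $\oX\times Z$, with $\det D^2_{xz}b\ne0$. Assume $D_xb(x,\cdot)$ is injective on $Z$ for each $x\in\oX$, and $D_zb(\cdot,z)$ is injective on $\oX$ for each $z\in Z$. We say \emph{Loeper's property} holds if, for each $z_0\in Z$, the map $D_zb(\cdot,z_0)$ carries $\oX$ onto a convex set and turns each $b(\cdot,z)-b(\cdot,z_0)$, $z\in Z$, into a function with convex sublevel sets. This is the geometric form of the weak Ma--Trudinger--Wang condition found in \cite{Loe}. For $b=x\cdot z$ it says exactly that $X$ is convex.

\begin{corollary}[Loeper's property is necessary and sufficient]\label{C:iff}
Consider the surpluses $s(x,y)=b(x,\gamma(y))$, where $\gamma:\oY\to Z$ is a smooth embedding, and densities which are smooth and positive on $\oX$ and $\oY$. The following are equivalent:

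(i) Loeper's property holds;

(ii) $v\in C^{2,1}_{loc}(Y)$ for all such curves and densities;

(iii) $v\in C^1(Y)$ for all such curves and densities.
\end{corollary}

\begin{proof}
Each such $s$ is twisted and non-degenerate. Assume (i). Take for $\Phi_{y_0}$ the components of $D_zb(\cdot,\gamma(y_0))$ along $\gamma'(y_0)$ and along an orthonormal basis of its orthogonal complement. These charts are uniformly biLipschitz by compactness. By invariance of domain they map $X$ onto open convex sets. Thus (C) holds, and Theorem \ref{T:main} gives (ii). Clearly (ii) implies (iii).

Assume (iii). Fix $z_0\in Z$ and $x_0\ne x_1$ in $\oX$. Let $q_i=D_zb(x_i,z_0)$ and $q\in[q_0,q_1]$. Any finite subset of $Z$ lies on a smooth embedded arc with $\gamma(y_0)=z_0$ and $\gamma'(y_0)=q_1-q_0$ at some $y_0\in Y$. Indeed, $Z\setminus\{z_0\}$ is connected and $m\ge2$, so one can deform a short segment by a diffeomorphism of $Z$ which is the identity near $z_0$. By Theorem \ref{T:C1}, some $x\in\oX$ satisfies $(q_1-q_0)\cdot(D_zb(x,z_0)-q)=0$ and
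$$
b(x,z)-b(x,z_0)\le\max_{i=0,1}\,[b(x_i,z)-b(x_i,z_0)]
$$
for all $z$ in the finite set. By compactness of $\oX$, a single $x$ works for all $z\in Z$. Differentiating the inequality at $z_0$ in every direction shows that $D_zb(x,z_0)\in[q_0,q_1]$. Hence $D_zb(x,z_0)=q$, which proves (i).
\end{proof}

\section{Regularity of optimal maps and potentials}\label{S:maps}

Without nestedness the optimal map need not be continuous, as Example \ref{E:disc} shows. Its singularities nevertheless occupy a negligible part of every iso-husband set.

\begin{corollary}[Regularity of the map at deep points]
Under the hypotheses of Theorem \ref{T:main}(b), the set
$$
X':=\{x\mid x\in K(y)\mbox{ and }\sigma(x,y)>0\mbox{ for some }y\in Y\}
$$
is open, has full volume in $X$, and has full area in $K(y)$ for every $y\in Y$. Moreover $F\in C^1(X')$, $u\in C^2(X')$ and $|DF(x)|\le1/(2\lambda\sigma(x,F(x)))$. Under the hypotheses of Theorem \ref{T:main}(c), $F\in C^{1,\alpha}_{loc}(X')$ and $u\in C^{2,\alpha}_{loc}(X')$.
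\end{corollary}

\begin{proof}
Since $v\in C^2$, a point $x\in X$ lies in $X'$ exactly when $\Delta(x,\cdot)$ has a single zero $y$, with $y\in Y$ and $V(x,y)>0$. This condition is open. The statements on area and volume follow from Proposition \ref{P:depth} and \eqref{disint}. The implicit function theorem, applied to $v'(F(x))=s_y(x,F(x))$, gives the regularity of $F$ and the formula $DF=D_xs_y/V$. The regularity of $u$ then follows from $Du(x)=D_xs(x,F(x))$.
\end{proof}

\end{document}
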